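# A short proof of the six-vertex criterion for simple drawings of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kynčl proved that a prescribed set of crossing pairs is realized by a simple drawing of $K_n$ whenever its restriction to every six vertices is. We give a short, self-contained proof that uses only elementary plane topology. We draw two stars at a time as a wiring diagram, merge these drawings lexicographically, and exclude multiple crossings by choosing a highest vertex in a wiring diagram. A brief supplement gives the five-element criterion for rotation systems without computer enumeration.

## 1. Introduction

We draw graphs on the sphere, which for our purposes is equivalent to the plane. Edges are simple curves that avoid the other vertices. Two edges have finitely many common points, each a common end or a proper crossing, and no three edges share a crossing. A drawing is *star-simple* if adjacent edges do not cross. It is *simple* if, in addition, independent edges cross at most once. The *rotation* at a vertex is the clockwise cyclic order of its edges, recorded by their other ends.

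A *complete abstract topological graph*, or *complete AT-graph*, is a pair $A=(V,\mathcal X)$, where $\mathcal X$ is a set of pairs of independent edges of the complete graph on $V$. It is *simply realizable* if $\mathcal X$ is the set of crossing pairs of a simple drawing.

**Theorem 1** (Kynčl [9]). *Every complete AT-graph that is not simply realizable has an induced AT-subgraph on at most six vertices that is not simply realizable.*

A *rotation system* on $V$ assigns to each $u\in V$ a cyclic order of $V\setminus\{u\}$. It is *realizable* if it comes from a simple drawing of the complete graph.

**Theorem 2** (Kynčl [9] with Ábrego et al. [1]). *A rotation system on at least five elements is realizable if all its five-element subsystems are.*

### Previous work

Kynčl derived Theorem 1 by analysing his earlier recognition algorithm [8], and showed that six cannot be replaced by five. Theorem 2 was obtained by combining Theorem 1 with a computer enumeration [1], later confirmed with SAT solvers [3]. Sullivan's thesis [11] gives a combinatorial treatment of the rotation-system version. I know that thesis only from its abstract, and make no priority claim for proving Theorem 2 by hand.

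### What is new

The contribution is the proof. It replaces each of the three long parts of [9].

1. In [9], the whole rotation system is reconstructed using the cycle space of a graph on the five-element subsets. We need the rotation at only one vertex, and obtain it from a betweenness relation (Section 3).
2. In [9], crossings of adjacent edges are excluded by two cases and eleven observations on five- and six-vertex configurations. We construct a star-simple drawing directly, with no case analysis (Sections 4 and 5).
3. In [9], multiple crossings are excluded by classifying bigons and inducting on crossing numbers relative to vertex subsets, ending in a $K_{3,3}$ argument. We use one extremal choice, supplied by the construction itself (Section 6).

We use no homotopy classes, no Hass–Scott theorems, no Kleitman parity theorem and no list of the drawings of $K_5$. Everything needed beyond the Jordan–Schoenflies theorem and its standard consequences is proved below.

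### Borrowed ideas

From [8, 9] we keep the plan of routing all edges relative to one star, the parity count for two triangles, and the idea of finding a five-vertex obstruction at a vertex inside a lens. That crossing pairs determine the order in Lemma 4 is due to Gioan [7] and Kynčl [8].

Cardinal and Felsner [5] viewed drawings of $K_{2,m}$ as pseudoline arrangements, and Lemma 7 is a variant of the known characterization of local sequences [6, Theorem 6.17]. Ordering vertices by the crossings between two stars is used for another purpose in [2]. Lexicographic ordering is a standard device for curves on surfaces; see [4].

## 2. Drawings with four or five vertices

In a star-simple drawing, every triangle is a simple closed curve.

A simple drawing of $K_4$ is either crossing-free, with four triangular faces, or a *quadrilateral with its diagonals*. Indeed, suppose $ac$ and $bd$ cross at $o$. The other four edges run in the complement of $ac\cup bd$, a disc around which $a,b,c,d$ appear in this order. So $ab$ and $cd$ cross an even number of times, hence not at all, and likewise $bc$ and $da$. The faces are $abo$, $bco$, $cdo$, $dao$ and an outer face. In particular, **a simple $K_4$ has at most one crossing.**

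Write $\operatorname{cr}(e,f)$ for the number of crossings of $e$ and $f$.

**Lemma 3.** *In a star-simple drawing of $K_5$ on $v,a,b,c,d$, the pair $a,b$ alternates with $c,d$ in the rotation at $v$ if and only if*
$$\operatorname{cr}(ab,cd)+\operatorname{cr}(ab,vc)+\operatorname{cr}(ab,vd)+\operatorname{cr}(cd,va)+\operatorname{cr}(cd,vb)$$
*is odd.*

*Proof.* The closed curves $vab$ and $vcd$ cross an even number of times. They cross at $v$ exactly when the pairs alternate. ∎

Thus the crossing pairs of a simple $K_5$ determine each rotation up to reversal. By the next lemma, they also determine the order in which an edge crosses two adjacent edges.

**Lemma 4.** *In a simple drawing of $K_5$, let the edge $ab$, directed from $a$ to $b$, cross $vx$ at $p$ and $vy$ at $q$.*

*(i) If $a,b$ do not alternate with $x,y$ at $v$, then $p$ precedes $q$ exactly when the rotation at $v$ is $(a,x,y,b)$ or its reverse.*

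*(ii) If they alternate, then exactly one of $ax,bx$ crosses $vy$. It is $bx$ if $p$ precedes $q$, and $ax$ otherwise.*

*Proof.* (i) The arcs $vp$ and $vq$ run on the same side of the triangle $vab$ and do not cross. So they reach $ab$ in the order in which they leave $v$.

(ii) Let $C$ be the simple closed curve formed by the arcs $vp,pq,qv$. The edges $va,vb$ leave $C$ on different sides and do not meet it again, so $C$ separates $a$ from $b$.

Suppose $p$ precedes $q$. The arcs $pa$ and $px$ leave $C$ on the same side and do not meet it again, so $x$ is on the side of $a$. Likewise, the arc $qy$ is on the side of $b$. Each of $ax,bx$ can cross $C$ only on $vq$, and at most once. Hence $bx$ crosses $vy$, while $ax$ stays on the side of $a$ and misses $vy$. If $q$ precedes $p$, exchange $a$ and $b$. ∎

Given five vertices $a,b,c,d,y$ of a star-simple drawing, say that $y$ is *cut off* from one of $a,b,c,d$ if the triangle on the other three separates $y$ from it. For example, $y$ is cut off from $d$ exactly when $yd$ crosses the triangle $abc$ an odd number of times.

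**Lemma 5.** *In a simple drawing of $K_5$ on $a,b,c,d,y$, suppose $y$ is cut off from both $c$ and $d$. Then $y$ is not cut off from $a$, and $ya$ does not cross $cd$.*

*Proof.* If the $K_4$ on $a,b,c,d$ were crossing-free, $y$ would be cut off from exactly one vertex. So it is a quadrilateral whose diagonals cross at a point $o$. A point of the outer face is cut off from no vertex. A point of a triangular face is cut off from exactly the two vertices not on that face. Thus $y$ lies in a face $abo$ and is not cut off from $a$.

By the symmetry between $c$ and $d$, assume that the diagonals are $ac$ and $bd$. The edge $ya$ can leave $abo$ only across $bo$, and can then leave $bco$ only across $bc$. If it crossed $cd$, it would therefore cross all three sides of $bcd$, and $y$ would be cut off from $a$. ∎

## 3. Where six vertices are needed

Let $A=(V,\mathcal X)$ be a complete AT-graph with $|V|\ge5$, and fix $v\in V$. Write $e\times f$ for $\{e,f\}\in\mathcal X$. A *model* of $U\subseteq V$ is a simple drawing realizing the restriction of $A$ to $U$. Consider three conditions.

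- **(M)** Every five-element subset of $V$ has a model.
- **(R)** There is a cyclic order $\rho$ of $V\setminus\{v\}$ that agrees, up to reversal, with the rotation at $v$ in every five-vertex model containing $v$.
- **(O)** For every directed edge $e$ and vertex $u\notin e$, the edges $ux$ with $ux\times e$ have a linear order that agrees with their order along $e$ in all five-vertex models.

**Proposition 6.** *If (M), (R) and (O) hold, then $A$ has a simple realization with rotation $\rho$ at $v$.*

We prove this in Sections 4–6. First we deduce the main theorem.

*Proof of Theorem 1.* There is nothing to prove if $|V|\le6$. Suppose that $|V|\ge7$ and that every six vertices have a model. Then (M) holds.

For (O), Lemmas 3 and 4 show that the order of $ux,uy$ along $e$ is the same in every model containing these three edges. This relation is transitive, because $e,ux,uy,uz$ lie in a common six-vertex model.

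For (R), fix $u\ne v$ and put $W=V\setminus\{u,v\}$. For distinct $x,y,z\in W$, say that $y$ is *between* $x$ and $z$ if $u,y$ alternate with $x,z$ at $v$. By Lemma 3, this does not depend on the model. On any four elements of $W$, it is the betweenness relation of a linear order, namely the rotation at $v$ in a six-vertex model, read from $u$.

Choose distinct $r,s\in W$ with as many elements between them as possible. Suppose $r$ lies between two elements. Then it lies between $s$ and one of them, say $x$. Every element between $r$ and $s$ is then between $x$ and $s$, and so is $r$, contradicting the choice. (Each of these deductions involves at most four elements.) Hence $r$ lies between no two elements.

Put $r$ first, and for other $x,y\in W$ put $x<y$ if $x$ is between $r$ and $y$. On each set $\{r,x,y,z\}$, this is the linear order above, read from its end $r$. So $<$ is a linear order of $W$ inducing our betweenness relation.

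Let $\rho$ consist of $u$ followed by $W$ in this order. Betweenness determines a linear order up to reversal, so $\rho$ agrees up to reversal with every six-vertex model containing $u$ and $v$. Every five-element set containing $v$ lies in such a model, and (R) follows from Lemma 3. Now apply Proposition 6. ∎

## 4. Drawing two stars

Throughout Sections 4–6 we assume (M), (R) and (O). The edges at $v$ are called *spokes*.

A *wiring* is a family of simple curves, called *wires*, that run from the bottom to the top of a rectangle, any two being disjoint or meeting in a single crossing. Its *data* are the left-to-right order of the starting points and, for each wire, the ordered list of the wires it crosses.

**Lemma 7.** *Suppose such data are prescribed for $m\ge3$ wires, and their restriction to any three wires comes from a wiring. Then the data come from a wiring in which all wires run monotonically upwards.*

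*Proof.* Consider a wiring of three wires $i,j,k$ in which the first crossing on $i$ is with $k$. The initial parts of $i$ and $k$ bound a triangle with the bottom side. Wire $j$ ends outside this triangle, does not cross its side on $i$, and crosses $k$ at most once. Hence
$$j\text{ precedes }i\text{ in the list of }k\iff j\text{ starts between }i\text{ and }k.\tag{1}$$

We induct on the total length of the lists. If all are empty, use vertical segments. Otherwise, number the wires from left to right, and let $f(i)$ be the first entry of the list of $i$, when there is one. Choose $i$ minimizing $|f(i)-i|$, and put $k=f(i)$.

By (1), the entries preceding $i$ in the list of $k$ are exactly the wires between $i$ and $k$. If there were any, $f(k)$ would be one of them, contradicting minimality. So $i$ and $k$ are neighbours, and each is first in the other's list.

Exchange $i$ and $k$ in the starting order, and delete them from each other's lists. The hypothesis persists: a triple containing at most one of $i,k$ is unaffected, and for a triple containing both we cut a neighbourhood of the empty triangle off the rectangle. Realize the new data by induction, and add the crossing of $i$ and $k$ at the bottom. ∎

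**Lemma 8.** *For each $a\ne v$ there is a simple drawing $D_a$ of all edges incident with $v$ or $a$, whose rotation at $v$ is $\rho$, whose crossing pairs are those prescribed by $\mathcal X$, and whose crossing orders are those of (O). There is also a function $h_a\colon V\setminus\{v,a\}\to\mathbb R$ such that*
$$ab\times vy\ \Longrightarrow\ h_a(b)<h_a(y).\tag{2}$$

*Proof.* For each vertex $i\ne v,a$, take a wire representing the path $v,i,a$. The starting order is $\rho$, read from $a$. The list of $i$ consists of the $j$ with $aj\times vi$, followed by the $j$ with $vj\times ia$, each part ordered by (O). No $j$ occurs twice, since a simple $K_4$ has at most one crossing.

In a model of $\{v,a,i,j,k\}$, none of the three paths crosses $va$. Remove small discs around $v$ and $a$, cut along $va$, and reflect if necessary. The result is a wiring of $i,j,k$ with the prescribed data. So Lemma 7 gives an upward wiring of all the wires.

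Place vertex $i$ on its wire between the two parts of its list, and let $h_a(i)$ be its height. If $ab\times vy$, their crossing lies above $b$ and below $y$, which proves (2). To obtain $D_a$, contract the bottom side to $v$ and the top side to $a$, and glue the vertical sides to form the edge $va$. ∎

## 5. Merging the stars

Call a drawing of the complete graph on $V$ *admissible* if it is star-simple, its rotation at $v$ is $\rho$, and each spoke $s$ crosses each edge $e$ once if $s\times e$ and not at all otherwise.

**Lemma 9.** *An admissible drawing exists.*

*Proof.* After orientation-preserving homeomorphisms, the spokes are drawn identically in all $D_a$. Cutting the sphere along them gives a disc $\Omega$, which we take to be round. For each spoke $vx$, the boundary of $\Omega$ runs along one *bank* of the spoke, through $x$, and back along the other bank. Call the open banks and the vertices $x\ne v$ the *pieces* of the boundary.

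In $D_a$, a non-spoke edge $ab$ is cut into a sequence of arcs across $\Omega$, which we call *chords*. Its *itinerary* records the pieces on which each chord begins and ends. The itinerary of $ab$ is the same in $D_a$ and $D_b$. Indeed, (O) fixes the order of the spokes it crosses. The direction of its crossing with $vx$ is fixed by $\rho$, which determines on which side of the oriented triangle $vab$ the spoke $vx$ starts.

We now order all the edges that have to cross a given spoke $s$. Name its banks $\sigma,\sigma'$ so that a traveller entering $\Omega$ from $\sigma$ has $v$ on the left. Follow such an edge $e$ from $\sigma$ to its end vertex. For each chord, count the clockwise steps from its starting piece to its ending piece, and let $w(e)$ be the resulting sequence of numbers. Define $w'(e)$ in the same way, starting from $\sigma'$. These two sequences determine both ends of $e$. Order the edges along $s$, starting at $v$, by lexicographically increasing $w$, breaking ties by lexicographically decreasing $w'$.

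*This order agrees with the order along $s$ in every $D_a$.* To see this, let $e,f$ cross $s$ in $D_a$, with $e$ nearer to $v$. Follow both from $\sigma$, so that $e$ starts on the left. They do not cross each other. Hence $e$ stays on the left as long as their chords end on the same bank. At the first pair of chords ending on different pieces, if there is one, the piece of $e$ comes first clockwise. Thus $w(e)\le w(f)$. Symmetrically $w'(e)\ge w'(f)$, as required.

Place crossing points on each spoke in the chosen order, and draw every non-spoke edge along its itinerary using straight chords. For each $a\ne v$, the ends of the chords of the edges at $a$ have the same cyclic order around $\Omega$ as in $D_a$. There these chords do not cross, so no two have alternating ends, and their straight versions do not cross either. Thus edges do not cross themselves, and adjacent edges do not cross. Perturb away any triple crossings and glue the banks together again. ∎

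Fix an admissible drawing $D$ with the fewest crossings. A *lens* is a closed disc bounded by an arc of one edge and an arc of another, joining two of their crossings. We need two properties of $D$.

**(P)** *Independent edges $e,f$ cross an odd number of times in $D$ if and only if $e\times f$. Consequently, "cut off" means the same in $D$ as in the five-vertex models.*

If one of the edges is a spoke, this holds by admissibility. Otherwise, apply Lemma 3 to $v$ and the ends of $e,f$, once in $D$ and once in a model. The alternation at $v$ and the four terms involving spokes agree, so the remaining terms have the same parity.

**(L)** *Every lens of $D$ contains a vertex.*

Otherwise, take an inclusion-minimal lens without vertices, with sides $\alpha\subset e$ and $\beta\subset f$. An arc of an edge through its interior cannot have both ends on one side, since it would cut off a smaller lens. So every such arc runs from $\alpha$ to $\beta$ and belongs to neither $e$ nor $f$. Reroute $\alpha$ along $\beta$, just outside the lens. This removes two crossings of $e$ with $f$ and preserves the number of crossings of every other pair. The new drawing is admissible, contradicting the choice of $D$.

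## 6. No two edges cross twice

By (P), Proposition 6 follows once we show that no two edges cross more than once in $D$.

We begin with a remark about any edges $ab,cd$ that cross at least twice. Let $\Delta$ be the side of the triangle $abc$ not containing $d$. The edge $cd$ crosses this triangle only on $ab$. These crossings divide $cd$ into arcs lying alternately inside and outside $\Delta$, and the arc ending at $d$ lies outside. Call an arc inside $\Delta$ that joins two crossings a *cap*. At least one cap exists.

A cap and the part of $ab$ between its ends bound a lens $L$ in the closure of $\Delta$, containing none of $a,b,c,d$. Since adjacent edges do not cross, we have:

**(∗)** *The edges $ac,ad,bc,bd$ are disjoint from $L$. For every vertex $y\in L$, the edges $ya,yb$ cross $cd$, and the edges $yc,yd$ cross $ab$.*

Call a pair of edges *false* if it crosses in $D$ but does not belong to $\mathcal X$. By admissibility, a false pair contains no spoke. By (P), it crosses an even number of times.

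**Step 1: there is no false pair.** Suppose $\{ab,cd\}$ is false. Keeping $a,c,d$ fixed, choose such a $b$ with $h_a(b)$ as large as possible.

As the number of crossings is even, the arc of $cd$ starting at $c$ also lies outside $\Delta$. So every crossing of $ab$ and $cd$ is an end of a cap. Let $p$ be the one nearest to $a$ along $ab$, let $\varphi$ be the cap ending at $p$, and let $L$ be its lens.

Let $y$ be any vertex in $L$. It lies in $\Delta$, so it is cut off from $d$. It is also cut off from $c$: walk inside $L$ from $y$ to an interior point of $\varphi$, and then along $cd$ to $c$. This walk crosses $ab$ an odd number of times and avoids $ad$ and $bd$.

By (P) and Lemma 5,
$$y\text{ is not cut off from }a,\tag{3}$$
and $\{ay,cd\}\notin\mathcal X$. By (∗), the pair $\{ay,cd\}$ is therefore false. Hence $y\ne v$, and the choice of $b$ gives $h_a(y)\le h_a(b)$. By (2) and admissibility, the spoke $vy$ does not cross $ab$.

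This holds for every vertex of $L$, so in particular $v\notin L$. By (L), there is a vertex $y\in L$. Its spoke must leave $L$ across $\varphi$, and this is the only crossing of that spoke with $cd$.

Now walk from $y$ along the spoke until just before $\varphi$. Continue alongside $\varphi$, inside $L$, to a point of $ab$ just beyond $p$, and then follow $ab$ back to $a$. By (∗) and the choice of $p$, this walk crosses the triangle $bcd$ exactly once, at $p$. So $y$ is cut off from $a$, contradicting (3).

**Step 2: no pair crosses more than once.** Suppose $ab$ and $cd$ cross at least twice. Take any cap and, by (L), a vertex $y$ in its lens. By (∗) and Step 1,
$$ya\times cd,\qquad yb\times cd,\qquad yc\times ab,\qquad yd\times ab.$$
In a model of $\{a,b,c,d,y\}$, these use up the one possible crossing in each of the four $K_4$'s containing $y$. So every edge at $y$ is crossed exactly once, and $y$ is cut off from all of $a,b,c,d$. This contradicts Lemma 5.

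This completes the proof of Proposition 6, and hence of Theorem 1. ∎

## 7. Rotation systems

Six-vertex models were used only to obtain (R) and (O). When the rotations are given, five vertices suffice for both.

*Proof of Theorem 2.* By Section 2, there are eight labelled simple drawings of $K_4$ up to orientation-preserving homeomorphism: two mirror images without crossings, and two for each possible crossing pair. Their rotation systems are distinct, as is well known [10] and immediate by inspection. So the given system determines a set $\mathcal X$ of crossing pairs, and the realizations of its five-element subsystems are models. Thus (M) holds. By Lemma 3, so does (R), with $\rho$ the given rotation at $v$.

For (O), fix a directed edge $ab$ and a vertex $u\ne a,b$. For edges $ux,uy$ crossing $ab$, write $x\prec y$ if $ab$ meets $ux$ first in the models of $\{u,a,b,x,y\}$. We must exclude a cycle of length three.

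By Lemma 4(i), $\prec$ is a linear order within each of the two intervals into which $a,b$ divide the rotation at $u$. So we may assume that the rotation contains $(a,x,y,b,z)$, up to reversal, and that the cycle is $x\prec y\prec z\prec x$. Lemma 4(ii) gives
$$ax\times uz,\qquad az\times uy,\qquad by\times uz,\qquad bz\times ux.$$

In a model of $\{u,a,x,y,z\}$, regard the paths from $u$ to $a$ through $x,y,z$ as wires, as in Lemma 8. Wire $z$ first crosses $x$, on $uz$, and then crosses $y$, on $za$. Wire $y$ starts inside the triangle formed by the initial parts of $x$ and $z$, so it must cross $x$ before it can cross $z$. Its crossing with $z$ lies on $uy$, and hence so does its crossing with $x$. Thus $ax\times uy$. Exchanging $a$ with $b$ and $x$ with $y$ gives $by\times ux$.

Now take a model of $\{u,a,b,x,y\}$. The diagonals $ab,uy$ of the quadrilateral $uayb$ cross at a point $o$. By the rotation at $u$, the edge $ux$ starts in the face $uao$. To reach $by$, it must leave $uao$ across $ao$, and then leave $ayo$ across $ay$. So $ay\times ux$. Together with $ax\times uy$, this gives two crossings in one $K_4$, a contradiction. Hence (O) holds.

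Proposition 6 gives a simple realization of $\mathcal X$ with rotation $\rho$ at $v$. Each $K_4$ containing $v$ has the prescribed crossings and the prescribed rotation at $v$, and therefore the prescribed rotation system. These $K_4$'s determine the rotation at every other vertex. ∎

## References

1. B. M. Ábrego, O. Aichholzer, S. Fernández-Merchant, T. Hackl, J. Pammer, A. Pilz, P. Ramos, G. Salazar, B. Vogtenhuber. All good drawings of small complete graphs. *EuroCG 2015*, 57–60.
2. O. Aichholzer et al. Compatible spanning trees in simple drawings of $K_n$. *Graph Drawing and Network Visualization (GD 2022)*.
3. H. Bergold, M. Scheucher. Investigating simple drawings of $K_n$ using SAT. arXiv:2504.02650, 2025.
4. J. S. Birman, C. Series. An algorithm for simple curves on surfaces. *J. London Math. Soc.* (2) 29 (1984), 331–342.
5. J. Cardinal, S. Felsner. Topological drawings of complete bipartite graphs. arXiv:1608.08324, 2016.
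6. S. Felsner. *Geometric Graphs and Arrangements*. Vieweg, 2004.
7. E. Gioan. Complete graph drawings up to triangle mutations. *Discrete Comput. Geom.* 67 (2022), 985–1022. Preliminary version in *WG 2005*.
8. J. Kynčl. Simple realizability of complete abstract topological graphs in P. *Discrete Comput. Geom.* 45 (2011), 383–399.
9. J. Kynčl. Simple realizability of complete abstract topological graphs simplified. *Discrete Comput. Geom.* 64 (2020), 1–27. arXiv:1608.05867.
10. J. Pach, G. Tóth. How many ways can one draw a graph? *Combinatorica* 26 (2006), 559–576.
11. M. A. Sullivan. *Simple Drawings of $K_n$ from Rotation Systems*. Thesis, University of Waterloo, 2021. hdl.handle.net/10012/17627.
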